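# Tetrahedron Equation and Universal $R$ Matrix for $q$-Oscillator Representations with Independent Mixtures of Particles and Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the universal $R$ matrix of $U_q(A^{(1)}_{n-1})$, $U_q(D^{(2)}_{n+1})$, $U_q(A^{(2)}_{2n})$ and $U_q(C^{(1)}_n)$ in the $q$-oscillator realization, scalar factor included, as a matrix product of a solution to the tetrahedron equation. The formula holds on all weight modules of the $q$-oscillator algebra. On Fock spaces it gives $4^n$ rational $R$ matrices, one for each pair of patterns of particles and holes. Off an explicit discrete set of spectral parameters, we prove that all these tensor products are irreducible and that their $R$ matrices are unique. We also find the quantum group symmetry of the family of Kuniba's solutions for which none was known.

*Key words:* tetrahedron equation; Yang–Baxter equation; universal $R$ matrix; $q$-oscillator representations

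## 1 Introduction and main results

The Yang–Baxter equation

$$S_{12}(x)S_{13}(xy)S_{23}(y)=S_{23}(y)S_{13}(xy)S_{12}(x)\tag{1.1}$$

has a three dimensional counterpart, the tetrahedron equation [Z]:

$$\mathscr R_{124}\mathscr R_{135}\mathscr R_{236}\mathscr R_{456}=\mathscr R_{456}\mathscr R_{236}\mathscr R_{135}\mathscr R_{124}.$$

Take for $\mathscr R\in\mathrm{End}(F^{\otimes3})$ the 3d $R$ of Kapranov and Voevodsky [KV], where $F$ is the $q$-oscillator Fock space. Multiply $n$ copies of it along one auxiliary space. Then close that space, either by a trace or by boundary vectors $\langle\chi_s|$, $|\chi_t\rangle$ with $s,t\in\{1,2\}$. The result solves (1.1), and it is a quantum $R$ matrix of the algebra shown below [BS, KS, KO]. The last two columns, in which $\kappa=-\mathrm iq^{1/2}$, will enter our theorems.

| closure | algebra | $\gamma$ | $\Xi$ |
|---|---|---|---|
| trace | $A^{(1)}_{n-1}$ | $\kappa^{2n}$ | $\pm q^{\mathbb Z}$ |
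| $(1,1)$ | $D^{(2)}_{n+1}$ | $-\kappa^{2n}$ | $\pm q^{\mathbb Z}$ |
| $(1,2)$, $(2,1)$ | $A^{(2)}_{2n}$ | $-\kappa^{2n+1}$ | $\pm\kappa^{\mathbb Z}$ |
| $(2,2)$ | $C^{(1)}_{n}$ | $-\kappa^{2n+2}$ | $\pm q^{\mathbb Z}$ |

Kuniba [K1] obtained $2^n+1$ solutions for each closure by varying the position of the auxiliary space. Of these, $2^n$ intertwine $V(\boldsymbol\varepsilon)\otimes V(\boldsymbol\varepsilon)$, where the pattern $\boldsymbol\varepsilon\in\{\pm\}^n$ tells which sites carry particles and which carry holes. The last one uses the middle space of $\mathscr R$ at every site. Three questions remained.

- The middle position could not be mixed with the other two. Different patterns were therefore paired only once, namely the two uniform patterns in the trace case.
- No quantum group symmetry was found for $S^{s,t}(2,\dots,2|z)$, the boundary vector reduction along the middle space.
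- Irreducibility of the tensor products was left open in most cases.

Generic irreducibility for a uniform pattern is in [KO]. Kwon and Lee [KL] later proved irreducibility and found the spectral decomposition in type $A$ for patterns made of two blocks. Higher level and super versions were developed in [KwO, KLO1, KLO2]. In these works the two factors have the same pattern, and the weight spaces are finite dimensional. More general multiplicity-free modules were constructed by Liu [Li].

We answer all three questions. Our first result is an exact formula

$$\mathbf R(z)=\varrho(z)S(z)$$

for the universal $R$ matrix on any two weight modules of $n$ $q$-oscillators (Theorem 3.1). Here $S(z)$ is a matrix product of one operator, which extends the 3d $R$, and $\varrho(z)$ is an explicit infinite product. On Fock spaces we get a rational $R$ matrix for each of the $4^n$ pairs $(\boldsymbol\varepsilon,\boldsymbol\varepsilon')$, and the equation (1.1) for each of the $8^n$ triples (Corollary 3.2).

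Our second result is that the tensor product of any irreducible components of $V(\boldsymbol\varepsilon)$ and $V(\boldsymbol\varepsilon')$ is irreducible whenever $z\notin\Xi$. Moreover, $S(z)$ is then the only intertwiner among all infinite matrices (Theorem 3.3). For $\boldsymbol\varepsilon\ne\boldsymbol\varepsilon'$ the weight spaces are in general infinite dimensional, so highest weight arguments do not apply.

Our third result identifies $S^{s,t}(2,\dots,2|z)$ as the $R$ matrix between the two uniform patterns (Theorem 3.4).

Several ideas come from earlier work. Mixtures of particles and holes in three dimensions go back to Sergeev [S]. Kashaev and Volkov [KaV] related another tetrahedron operator to a universal $R$ matrix of type $A$. Continuation in the weights was used for symmetric tensors in [BM], and fixing the scalar by crossing follows [FR]. The last step of our irreducibility proof adapts [KKKO], in the language of the quantum inverse problem [KMT]. The triangularity used in Lemma 3.6 is familiar from [MS].

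Section 2 constructs $S(z)$ and evaluates its elements. Section 3 states the theorems and then proves them.

Throughout, $n\ge2$, and $q=e^\hbar$ is transcendental with $|q|<1$. We put $q^\lambda=e^{\hbar\lambda}$ and fix $\theta$ with $q^\theta=\kappa$, so that $q^{2\theta}=\kappa^2=-q$. We also write

$$(z;p)_m=\prod_{k=0}^{m-1}(1-zp^k),\qquad (p)_m=(p;p)_m,\qquad \binom mk_{p}=\frac{(p)_m}{(p)_k(p)_{m-k}},\qquad |\mathbf m|=\sum_rm_r .$$

The $\mathbf e_r$ are the unit vectors of $\mathbb Z^n$, and $P$ exchanges two tensor factors. Note that $\Xi$ is a discrete subgroup of $\mathbb C^\times$ containing $-1$, $q$ and $\gamma$.

## 2 Solutions of the Yang–Baxter equation

### 2.1 The 3d $R$

Let $F=\bigoplus_{m\ge0}\mathbb C|m\rangle$, with the pairing $\langle m|m'\rangle=\delta_{m,m'}(q^2)_m$ and the operators

$$\mathbf a^+|m\rangle=|m+1\rangle,\qquad \mathbf a^-|m\rangle=(1-q^{2m})|m-1\rangle,\qquad \mathbf h|m\rangle=m|m\rangle .$$

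The adjoint $\dagger$ exchanges $\mathbf a^+$ and $\mathbf a^-$. The element $\mathscr R^{a,b,c}_{i,j,k}$ of the 3d $R$, for the transition $|i,j,k\rangle\to|a,b,c\rangle$, is the coefficient of $|c\rangle$ in $\mathscr R^{a,b}_{i,j}|k\rangle$, where

$$\mathscr R^{a,b}_{i,j}=\delta_{a+b,i+j}\sum_{\nu-\mu=a-i}(-q)^{j-\nu}q^{\mu^2-ib}\binom i\mu_{q^2}\binom j\nu_{q^2}(\mathbf a^-)^\mu(\mathbf a^+)^\nu q^{(i+j-\mu-\nu)\mathbf h}.\tag{2.1}$$

The sum is over $0\le\mu\le i$ and $0\le\nu\le j$. It is known that

$$\mathscr R^{a,b,c}_{i,j,k}=\mathscr R^{c,b,a}_{k,j,i}.\tag{2.2}$$

See [K1, Sections 2.1 and 2.6] for both formulas. We need one further symmetry. Symmetries of this kind are well known (cf. [K2]), and we include the proof.

**Lemma 2.1.** $\displaystyle\ \mathscr R^{a,c,b}_{i,k,j}=(-q)^{c-i}\,\frac{(q^2)_j}{(q^2)_b}\,\mathscr R^{j,a,c}_{b,i,k}.$

*Proof.* In $(\mathscr R^{b,a}_{j,i})^\dagger$, interchange the names $\mu,\nu$ and move the power of $q^{\mathbf h}$ to the right. We get the binomials and operators of (2.1), with the coefficient

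$$(-q)^{i-\mu}q^{\nu^2-ja+(i+j-\mu-\nu)(\nu-\mu)}=(-q)^{i-\mu}q^{\mu^2-ib}.$$

Since $j-\nu=b-\mu$, this shows $\mathscr R^{a,b}_{i,j}=(-q)^{b-i}(\mathscr R^{b,a}_{j,i})^\dagger$. In elements, $(q^2)_c\mathscr R^{a,b,c}_{i,j,k}=(-q)^{b-i}(q^2)_k\mathscr R^{b,a,k}_{j,i,c}$. Interchange $(b,j)$ with $(c,k)$ and use (2.2). ∎

### 2.2 Weight modules of the $q$-oscillator algebra

Let $\mathcal B$ be generated by $\mathbf b^\pm$ and $K^{\pm1}$, subject to

$$K\mathbf b^\pm=q^{\pm1}\mathbf b^\pm K,\qquad \mathbf b^\pm\mathbf b^\mp=1+q^{\mp1}K^2 .$$

This is the algebra $\mathcal B_q$ of [K1], with $\mathbf t=\mathrm iK$. It has an involution $\omega$ and an anti-involution $\dagger$:

$$\omega(\mathbf b^\pm)=\bar{\mathbf b}^\pm:=\mathbf b^\mp K^{-1},\qquad\omega(K)=K^{-1},\qquad(\mathbf b^\pm)^\dagger=\mathbf b^\mp,\qquad K^\dagger=K .$$

A *weight module* is a $\mathcal B$-module with a diagonalizable operator $H$ such that $[H,\mathbf b^\pm]=\pm\mathbf b^\pm$ and $K=q^H$. For $\mathcal B^{\otimes n}$ we require $n$ commuting operators $H_r$, one for each site. Three examples will be used.

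- $F^+$ is $F$ with $\mathbf b^\pm=\mathbf a^\pm$ and $H=\mathbf h+\theta$.
- $F^-$ is the twist of $F^+$ by $\omega$, with $H=-\mathbf h-\theta$.
- $L_\lambda$ has a basis $v_\mu$, $\mu\in\lambda+\mathbb Z$, with $Hv_\mu=\mu v_\mu$, $\mathbf b^+v_\mu=v_{\mu+1}$ and $\mathbf b^-v_\mu=(1+q^{2\mu-1})v_{\mu-1}$.

The modules $F^+$ and $F^-$ are $\rho^{(3)}_1$ and $\rho^{(1)}_{-\mathrm i/q}$ of [K1]. The first is a submodule of $L_\theta$, and the second is a quotient of $L_{-\theta}$.

**Lemma 2.2.** If an element of $\mathcal B^{\otimes k}$ kills every $|\mathbf m\rangle\in(F^+)^{\otimes k}$ with all $m_r$ even, then it is zero.

*Proof.* Write it as $\sum_{\mathbf d}\mathbf b^{\mathbf d}p_{\mathbf d}(K_1,\dots,K_k)$ with Laurent polynomials $p_{\mathbf d}$. Here $\mathbf b^{\mathbf d}$ has the factor $(\mathbf b^+)^{d_r}$ or $(\mathbf b^-)^{-d_r}$ at site $r$. When all $m_r$ are large, the vectors $\mathbf b^{\mathbf d}|\mathbf m\rangle$ are linearly independent. So each $p_{\mathbf d}$ vanishes on a Zariski dense set. ∎

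### 2.3 Extension of the 3d $R$ to weight modules

Set $X=\bar{\mathbf b}^-\otimes\mathbf b^-$ and $Y=\bar{\mathbf b}^+\otimes\mathbf b^+$. For two weight modules and an auxiliary copy of $F$, define

$$\mathscr L=\sum_{\mu,\nu\ge0}\frac{q^{\binom{\mu+\nu}2+\mu}}{(q^2)_\mu(q^2)_\nu}\,Y^\mu X^\nu\otimes(\mathbf a^+)^\nu(\mathbf a^-)^\mu q^{(\nu-\mu)\mathbf h}\cdot(K\otimes K^{-1})^{\mathbf h}\,q^{H\otimes H}.\tag{2.3}$$

Here $\mathbf a^\pm$ and $\mathbf h$ act on the auxiliary space. Only finitely many terms contribute to the entry $\mathscr L_{c,k}$ for the auxiliary transition $|k\rangle\to|c\rangle$. Thus $\mathscr L_{c,k}$ equals $q^{H\otimes H}$ times an element of $\mathcal B\otimes\mathcal B$ that does not depend on the modules.

**Proposition 2.3.** On $F^+\otimes F^+$ we have $\mathscr L=q^{\theta^2}\kappa^{\mathbf h_1}\mathscr R_{123}\kappa^{-\mathbf h_2}$. On $F^-\otimes F^-$ the same holds with the spaces 1 and 2 exchanged.

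*Proof.* The commutation relations give

$$Y^\mu X^\nu=q^{\binom\mu2-\binom\nu2-\mu\nu}(\mathbf b^-)^\mu(\mathbf b^+)^\nu K^{-\mu-\nu}\otimes(\mathbf b^+)^\mu(\mathbf b^-)^\nu .$$

Put $a=i+c-k$ and $b=j+k-c$. Then $\mathscr L_{c,k}$ maps $|i,j\rangle$ to $|a,b\rangle$ with the coefficient

$$q^{\theta^2}\kappa^{a-j}\sum_{\nu-\mu=c-k}(-q)^{j-\nu}q^{\mu^2-kb+i(k+j-\mu-\nu)}\binom k\mu_{q^2}\binom j\nu_{q^2}\frac{(q^2)_{i+\nu}}{(q^2)_a}.$$

The sum is $\mathscr R^{c,b,a}_{k,j,i}$ by (2.1), so (2.2) gives the first claim. The second follows because $\omega\otimes\omega$ acts on $X$, $Y$, $K\otimes K^{-1}$ and $H\otimes H$ as the exchange of factors. ∎

### 2.4 Reduction

The boundary vectors are $|\chi_s\rangle=\sum_m|sm\rangle/(q^{s^2})_m$ and their adjoints $\langle\chi_s|$. For a matrix $Z$ on $F$, put

$$\langle Z\rangle_z=\mathrm{Tr}(z^{\mathbf h}Z)\qquad\text{or}\qquad\langle Z\rangle_z=\langle\chi_s|z^{\mathbf h}Z|\chi_t\rangle,$$

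according to the closure. For weight modules $M,M'$ of $\mathcal B^{\otimes n}$, define

$$S(z)=\langle\mathscr L_1\mathscr L_2\cdots\mathscr L_n\rangle_z,\tag{2.4}$$

where $\mathscr L_r$ is built from the $r$-th oscillators of $M$ and $M'$.

Inserting auxiliary states expands (2.4) as

$$S(z)=\sum_{\mathbf c}z^{c_0}S_{\mathbf c},\qquad S_{\mathbf c}\propto(\mathscr L_1)_{c_0,c_1}\cdots(\mathscr L_n)_{c_{n-1},c_n},\qquad S_{\mathbf 0}=G:=q^{\sum_rH_r\otimes H_r}.\tag{2.5}$$

The array $\mathbf c\in\mathbb Z_{\ge0}^{n+1}$ satisfies $c_n=c_0$ for the trace, and $c_0\in s\mathbb Z$, $c_n\in t\mathbb Z$ otherwise.

The term $S_{\mathbf c}$ changes $H_r$ by $c_{r-1}-c_r$ on $M$ and by the opposite amount on $M'$. Hence $\mathbf c$ is determined by the power of $z$ and the change of weight. In a product of three factors as in (1.1), the powers of $x,y$ and the outer weights fix $\mathbf c_{12}+\mathbf c_{13}$ and $\mathbf c_{13}+\mathbf c_{23}$. So every coefficient in (1.1) is a finite sum.

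Let $V(\boldsymbol\varepsilon)=F^{\varepsilon_1}\otimes\cdots\otimes F^{\varepsilon_n}$. A *sector* of $V(\boldsymbol\varepsilon)$ is the span of the vectors $|\mathbf m\rangle$ for which $\sum_r\varepsilon_rm_r$ has a fixed value (trace) or a fixed parity (case $(2,2)$). In the other cases the only sector is $V(\boldsymbol\varepsilon)$ itself. The matrix $S(z)$ preserves each product of two sectors.

By Proposition 2.3, $S(z)$ on $V(\boldsymbol\varepsilon)\otimes V(\boldsymbol\varepsilon)$ is Kuniba's $S^{\rm tr}(\boldsymbol\varepsilon|z)$ or $\tilde S^{s,t}(\boldsymbol\varepsilon|z)$, up to normalization on each such product. His labels $3,1$ are our $+,-$.

### 2.5 Evaluation of matrix elements

Let $\varphi(w)=\langle1\rangle_w$. For the four rows of the table, the $q$-binomial theorem gives

$$\varphi(w)=\frac1{1-w},\qquad\frac{(-qw;q)_\infty}{(w;q)_\infty},\qquad\frac{(-qw^2;q^2)_\infty}{(w^2;q^2)_\infty},\qquad\frac{(q^2w^2;q^4)_\infty}{(w^2;q^4)_\infty}.\tag{2.6}$$

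All zeros and poles lie in $\Xi$. There is a simple pole at $w=1$ and no pole in $|w|<1$. The ratio $\varphi(q^mw)/\varphi(w)$ is rational, provided that $m$ is even in the case $(2,2)$.

Let $Z$ be a monomial in $\mathbf a^\pm$ and $q^{\pm\mathbf h}$. Its *degree* is the number of $\mathbf a^+$ minus the number of $\mathbf a^-$. We have $\langle Z\rangle_w=0$ if the degree is nonzero (trace) or odd (case $(2,2)$). Otherwise we can eliminate $\mathbf a^\pm$ by the oscillator relations, together with

$$\mathbf a^+|\chi_1\rangle=(1-q^{\mathbf h})|\chi_1\rangle,\qquad\mathbf a^-|\chi_1\rangle=(1+q^{\mathbf h+1})|\chi_1\rangle,\qquad\mathbf a^+|\chi_2\rangle=\mathbf a^-|\chi_2\rangle$$

and their adjoints. The result is a finite sum

$$\langle Z\rangle_w=\sum_mp_m(w)\varphi(q^mw),\qquad p_m\in\mathbb C[w^{\pm1}].\tag{2.7}$$

Two properties of (2.7) are visible from the elimination.

- In the case $(2,2)$, each $m$ has the parity of the exponent of $q^{\mathbf h}$ in $Z$.
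- If $Z$ contains no $q^{-\mathbf h}$, then only $m\ge0$ occur, and $p_0(1)$ is the value of $Z$ at $\mathbf a^\pm=1$, $q^{\mathbf h}=0$.

The vectors $\psi_i=|i\rangle\otimes v_{\lambda-\varepsilon i}$, $i\ge0$, span a weight space of $F^\varepsilon\otimes L_\lambda$. Let $\mathscr L^a_i$ be the operator on the auxiliary space that accompanies the transition $\psi_i\to\psi_a$.

**Lemma 2.4.** We have

$$\mathscr L^a_i=q^{(\varepsilon\theta-a)\lambda}\,(q^{\varepsilon\lambda}/\kappa)^{\mathbf h}\,\ell^a_i(q^{2\lambda}),\qquad \ell^0_0=1,$$

where $\ell^a_i$ is a polynomial depending on $\varepsilon$. Its coefficients are linear combinations of monomials of degree $\varepsilon(a-i)$ in which the exponent of $q^{\mathbf h}$ is congruent to $a-i$ mod 2.

*Proof.* Let $\varepsilon=-$. In (2.3) we must have $\nu\le i$ and $\nu-\mu=i-a$, so the sum is finite. On $L_\lambda$, the operator $(\mathbf b^+)^\mu(\mathbf b^-)^\nu$ contributes a polynomial in $q^{2\lambda}$. The last two factors of (2.3) equal $(q^{-\lambda-2i}/\kappa)^{\mathbf h}q^{-(i+\theta)(\lambda+i)}$. Moving $(q^{-\lambda}/\kappa)^{\mathbf h}$ to the left gives the stated form.

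Let $\varepsilon=+$, and first take $\lambda=\theta+J$ with $J$ a large integer. Proposition 2.3 gives $\mathscr L^a_i=q^{\theta^2}\kappa^{a-j}\mathscr R^{a,b}_{i,j}$, with $j=J-i$ and $b=J-a$. In (2.1), the range of $(\mu,\nu)$ does not depend on $J$, and $\binom j\nu_{q^2}$ is a polynomial in $q^{2J}$. Moving $q^{J\mathbf h}$ to the left gives the stated form. For a fixed auxiliary transition, both sides are $q^{\theta\lambda}$ times a Laurent polynomial in $q^\lambda$. So the formula holds for every $\lambda$. ∎

Take one such basis at each site. On $V(\boldsymbol\varepsilon)\otimes(L_{\lambda_1}\otimes\cdots\otimes L_{\lambda_n})$, the element of $S(z)$ for $\psi_{\mathbf i}\to\psi_{\mathbf a}$ is then

$$\xi_{\mathbf a}\,\xi'_{\mathbf i}\,\big\langle\ell^{a_1}_{i_1}(q^{2\lambda_1})\cdots\ell^{a_n}_{i_n}(q^{2\lambda_n})\big\rangle_{\Lambda z},\qquad\Lambda=\prod_r\frac{q^{\varepsilon_r\lambda_r}}\kappa .\tag{2.8}$$

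The numbers $\xi_{\mathbf a},\xi'_{\mathbf i}$ are nonzero and independent of $z$.

Up to rescaling the basis, (2.8) also covers a second factor $V(\boldsymbol\varepsilon')$, since it is a subquotient. In the weight space containing $|\mathbf i\rangle\otimes|\mathbf j\rangle$, site $r$ contributes to $\Lambda$ the factor

$$q^{i_r+j_r}\quad\text{if }\varepsilon_r=\varepsilon'_r,\qquad\kappa^{-2}q^{i_r-j_r}\quad\text{if }\varepsilon_r\ne\varepsilon'_r.\tag{2.9}$$

**Proposition 2.5.** Let $W\subset V(\boldsymbol\varepsilon)$ and $W'\subset V(\boldsymbol\varepsilon')$ be sectors.

(i) The elements of $S(z)$ on $W\otimes W'$ are meromorphic, with poles only in $\Xi$. They become rational after division by one common function $\varphi(\Lambda z)$.

(ii) On $W\otimes W$ we have $\lim_{z\to1}S(z)/\varphi(z)=q^{n\theta^2}P$.

*Proof.* (i) Combine (2.7), (2.8) and (2.9). In the case $(2,2)$, a nonzero element has even total degree, so only even $m$ occur in (2.7). Moreover, in that case the values of $\Lambda$ on $W\otimes W'$ differ by even powers of $q$.

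(ii) Formula (2.1) contains no $q^{-\mathbf h}$. At $\mathbf a^\pm=1$, $q^{\mathbf h}=0$ only the term $(\mu,\nu)=(i,j)$ survives, and it equals $\delta_{a,j}\delta_{b,i}$. The functions $\varphi(q^mz)$ with $m\ge1$ are regular at $z=1$. Now use (2.7) and Proposition 2.3. ∎

### 2.6 Example

Take $(s,t)=(1,1)$ and $(\varepsilon_1,\varepsilon_1')=(+,-)$, and suppose that the patterns differ at $p$ sites. Put $w=(-q)^{-p}z$. The transition $|0,0\rangle\to|1,1\rangle$ at site 1 carries the operator $\mathbf a^+q^{-\mathbf h}\mathscr L^0_0/(\kappa^2(1-q^2))$. Hence

$$\frac{S(z)^{\mathbf e_1,\mathbf e_1}_{\mathbf 0,\mathbf 0}}{S(z)^{\mathbf 0,\mathbf 0}_{\mathbf 0,\mathbf 0}}=\frac{z\,\big(\varphi(w/q)+q\varphi(w)\big)}{\kappa^2(1-q^2)\,\varphi(w)}=\frac{z}{(1-q)(w-q)}.$$

For $0<p<n$, this pair of representations is not among those of [K1].

## 3 Quantum $R$ matrices

### 3.1 Quantum affine algebras and their representations

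Let $U_q$ be the Drinfeld–Jimbo algebra of the table, without derivation. It has generators $e_j,f_j,k_j^{\pm1}$ and the conventions of [K1, Section 3.1]. Thus $q_j=q$, except that $q_0=q^{s^2/2}$ and $q_n=q^{t^2/2}$ in the case $(s,t)$. The coproduct $\Delta$ and the antipode $\tau$ satisfy

$$\Delta e_j=1\otimes e_j+e_j\otimes k_j,\qquad\Delta f_j=f_j\otimes1+k_j^{-1}\otimes f_j,\qquad\tau e_j=-e_jk_j^{-1},\qquad\tau f_j=-k_jf_j .$$

In our notation, the homomorphism $\pi_z:U_q\to\mathcal B^{\otimes n}$ of [H, KOS, K1] reads

$$e_j=z^{\delta_{j,0}}\eta\,\bar{\mathbf b}^+_j\mathbf b^+_{j+1},\qquad f_j=z^{-\delta_{j,0}}\eta\,\mathbf b^+_j\bar{\mathbf b}^+_{j+1},\qquad k_j=K_j^{-1}K_{j+1}.\tag{3.1}$$

This holds for $j\in\mathbb Z_n$ in the trace case and for $0<j<n$ otherwise. In the case $(s,t)$ we also have

$$\begin{aligned}e_0&=z^s(\mathbf b_1^+)^s,&f_0&=z^{-s}\eta_s(\bar{\mathbf b}_1^+)^s,&k_0&=K_1^s,\\ e_n&=\eta_t(\bar{\mathbf b}^+_n)^t,&f_n&=(\mathbf b_n^+)^t,&k_n&=K_n^{-t}.\end{aligned}\tag{3.2}$$

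The constants are $\eta=-\kappa/(q-q^{-1})$ and $\eta_s=-q^{s/2}/(q^{s^2/2}-q^{-s^2/2})^2$.

We write $M_x$ for a weight module $M$ on which $U_q$ acts through $\pi_x$. Every sector is irreducible under $U_q$ [K1, Section 3.4].

To find the duals, use $(\mathbf b^+)^\dagger=\bar{\mathbf b}^+K$, $(\bar{\mathbf b}^+)^\dagger=K^{-1}\mathbf b^+$ and $\tau^2e_j=q_j^2e_j$. Letting $\omega$ act at every site, we obtain

$$\pi_x(\tau^{\pm1}e_j)^\dagger=\sigma_j^\pm\,\omega\pi_x(e_j),\qquad\pi_x(\tau^{\pm1}f_j)^\dagger=(\sigma_j^\pm)^{-1}\omega\pi_x(f_j).\tag{3.3}$$

Here $\sigma_j^\pm=\kappa^{\pm2}$ for the generators (3.1). For (3.2),

$$\sigma_0^+=(\kappa^{1+s})^s,\qquad\sigma_n^+=(-\kappa^{t-1})^t,\qquad\sigma_0^-=(-\kappa^{1-s})^s,\qquad\sigma_n^-=(\kappa^{-t-1})^t .$$

A diagonal conjugation moves all the factors $\sigma_j^+$ onto $e_0$, where they replace $x$ by $\gamma x$. Hence the restricted dual, defined by $\tau$, is

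$$V(\boldsymbol\varepsilon)_x^*\cong V(-\boldsymbol\varepsilon)_{\gamma x}.\tag{3.4}$$

This isomorphism is diagonal in the occupation numbers.

### 3.2 The universal $R$ matrix

We use the following standard facts [D], [Lu, Chapters 4 and 32]. For each nonnegative integer combination $\beta$ of simple roots there is an element $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$, with $\Theta_0=1$, such that $\mathbf R=G\sum_\beta\Theta_\beta$ satisfies

$$\Delta^{\rm op}(g)\,\mathbf R=\mathbf R\,\Delta(g)\qquad(g\in U_q),\tag{3.5}$$

$$(\Delta\otimes1)\mathbf R=\mathbf R_{13}\mathbf R_{23},\qquad(1\otimes\Delta)\mathbf R=\mathbf R_{13}\mathbf R_{12},\tag{3.6}$$

and hence the Yang–Baxter equation, degree by degree.

The operator $G$ of (2.5) can serve as the Cartan factor. Indeed, conjugation by $G$ sends $e_j\otimes1$ to $e_j\otimes k_j$ and $f_j\otimes 1$ to $f_j\otimes k_j^{-1}$, and it acts symmetrically on the second factor. Once $G$ is commuted to one side, (3.5) and (3.6) are identities in tensor powers of $U_q$. So the weights need not be integral.

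Let $\mathbf R(z)$ be the action of $\mathbf R$ on $M_x\otimes M'_y$, where $z=x/y$. It has an expansion of the form (2.5). The element $\beta=\sum m_j\alpha_j$ corresponds to $\mathbf c=(m_0,\dots,m_{n-1},m_0)$ for the trace and to $\mathbf c=(sm_0,m_1,\dots,m_{n-1},tm_n)$ otherwise.

Applying (3.6) to the evaluation map $M^*\otimes M\to\mathbb C$ gives the crossing relation

$$\mathbf R_{M^*,M'}=(\mathbf R_{M,M'}^{-1})^{t_1},\tag{3.7}$$

where $t_1$ transposes the first factor.

### 3.3 $U_q$ symmetry and irreducibility

Let $C$ and $C'$ denote $K_1\cdots K_n$ acting on $M$ and on $M'$. In the trace case they commute with $U_q$ and with $S(z)$.

**Theorem 3.1.** For any weight modules $M,M'$ of $\mathcal B^{\otimes n}$ we have $\mathbf R(z)=\varrho(z)S(z)$, where

$$\varrho(z)=\frac{(z^2;\gamma^4)_\infty}{(\gamma^2z^2;\gamma^4)_\infty}\qquad\text{in the case }(s,t),$$

$$\varrho(z)=\frac{(zC/C';\gamma^2)_\infty\,(zC'/C;\gamma^2)_\infty}{(\gamma zCC';\gamma^2)_\infty\,(\gamma z/(CC');\gamma^2)_\infty}\qquad\text{in the trace case}.$$

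In particular, $S(z)$ has the $U_q$ symmetry (3.5). It satisfies (1.1), as a power series in $x,y$, on any three weight modules.

**Corollary 3.2.** Each of the $4^n$ pairs $(\boldsymbol\varepsilon,\boldsymbol\varepsilon')$ has an $R$ matrix of the form (2.4), which is rational after normalization on each pair of sectors. These matrices satisfy (1.1) for all $8^n$ triples of patterns. For the $6^n$ triples with no site at which $\varepsilon_r=-\varepsilon'_r=\varepsilon''_r$, all sums in (1.1) are finite, so it is an identity of rational functions.

**Theorem 3.3.** Let $W\subset V(\boldsymbol\varepsilon)$ and $W'\subset V(\boldsymbol\varepsilon')$ be any sectors. Let $x,y\in\mathbb C^\times$ with $z=x/y\notin\Xi$.

(i) The $U_q$-module $W_x\otimes W'_y$ is irreducible.

(ii) Let $Z$ be any matrix indexed by the basis of $W\otimes W'$, with no finiteness condition on its rows or columns. If $\Delta^{\rm op}(g)Z=Z\Delta(g)$ for all $g\in U_q$, then $Z$ is a scalar multiple of $S(z)$, which is nonzero.

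Some condition on $z$ is necessary. By (3.4), $V(-\boldsymbol\varepsilon)_{\gamma y}\otimes V(\boldsymbol\varepsilon)_y$ has a trivial quotient. We do not determine which points of $\Xi$ are actually reducible.

Finally, let $S^{s,t}(\mathbf 2|w)$ be Kuniba's reduction along the middle space, without its normalization factor. It is defined by (2.4), with $\mathscr L_r$ replaced by the 3d $R$ whose second space is auxiliary. Let $N=\mathbf h_1+\dots+\mathbf h_n$ on $F^{\otimes n}$.

**Theorem 3.4.** For $s,t\in\{1,2\}$, the matrix

$$\big(1\otimes\kappa^{(t+1)N}\big)\;S^{s,t}\big(\mathbf 2\,\big|-\kappa^{s+t-2}\,y/x\big)\;\big(\kappa^N\otimes\kappa^{-tN}\big)$$

has the $U_q$ symmetry (3.5) on $V(+,\dots,+)_x\otimes V(-,\dots,-)_y$. For $x/y\notin\Xi$ it is therefore a multiple of $S(x/y)$ on each pair of sectors.

### 3.4 Proof of Theorem 3.1 and Corollary 3.2

*Step 1: a uniform pattern.* Let $W,W'$ be sectors of $V(+,\dots,+)$. On $W\otimes W'$, the matrix $S(z)$ is known to satisfy (3.5). This is the uniform case of [K1, Theorems 3.1 and 3.2], due to [BS, KO]. We claim that $\mathbf R(z)$ is a scalar power series times $S(z)$ on $W\otimes W'$.

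The $e_j$ move quanta to the right. They do so around a ring in the trace case. Otherwise quanta enter at site 1 in groups of $s$ and leave at site $n$ in groups of $t$. So a monomial in the $e_j$ carries any basis vector of a sector to a nonzero multiple of any other. Reversing the moves shows the same for the $f_j$.

Consider a nonzero endomorphism of a sector that is homogeneous in the weight and commutes with all $e_j$, or with all $f_j$. By the preceding paragraph it is bijective. The weights lie in an orthant, so it cannot shift them. It is thus diagonal, and therefore a scalar.

Now let $Z=\sum z^{c_0}Z_{\mathbf c}$ be a nonzero solution of (3.5), graded as in (2.5). Choose $\mathbf c$ with $Z_{\mathbf c}\ne0$ and $|\mathbf c|$ minimal. The lowest components of (3.5) are

$$(k_j\otimes e_j)Z_{\mathbf c}=Z_{\mathbf c}(1\otimes e_j),\qquad(f_j\otimes k_j^{-1})Z_{\mathbf c}=Z_{\mathbf c}(f_j\otimes1).$$

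So $G^{-1}Z_{\mathbf c}$ commutes with all $f_j\otimes1$ and $1\otimes e_j$. Applying the preceding paragraph to each factor in turn, we see that it is a scalar. In particular $c_0=\dots=c_n$. Subtracting a multiple of $z^{c_0}S(z)$ removes this component. Starting from $Z=\mathbf R(z)$ and iterating proves the claim.

*Step 2: all weight modules.* In the case $(s,t)$, let $\varrho(z)$ be the series obtained when both sectors contain the vacuum.

In the trace case, the series on a pair of sectors is the ratio of the diagonal elements of $\mathbf R(z)$ and $S(z)$ at $|l\mathbf e_1\rangle\otimes|m\mathbf e_1\rangle$. After division by $G$, both elements have constant term 1, and their coefficients are Laurent polynomials in $q^l,q^m$. So these series combine into a single $\varrho(z)\in\mathbb C[C^{\pm1},C'^{\pm1}][[z]]$.

Each component of $\mathbf R(z)-\varrho(z)S(z)$ has the form $bG$, where $b\in\mathcal B^{\otimes2n}$ does not depend on the modules. By Lemma 2.2, $b=0$. Thus $\mathbf R=\varrho S$ on all weight modules.

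*Step 3: the scalar.* Choose a pattern with $(\varepsilon_1,\varepsilon_2)=(+,-)$, and put

$$v=|l\mathbf e_1\rangle\otimes|m\mathbf e_2\rangle\in V(\boldsymbol\varepsilon)\otimes V(\boldsymbol\varepsilon).$$

We allow all $l,m\ge0$ in the trace case, and take $l=m=0$ otherwise. Then $v$ spans a weight space of its pair of sectors.

At site 1 the second factor is killed by $\mathbf b^-$, so the diagonal entry of $\mathscr L$ is $(K\otimes K^{-1})^{\mathbf h}q^{H\otimes H}$. At every other site the first factor is a vacuum, and $\ell^0_0=1$ applies. If $G_v$ is the eigenvalue of $G$ on $v$, we get

$$\mathbf R(z)v=G_v\,\varrho(z)\,\varphi(q^{l+m}z)\,v .$$

The same two rules give the diagonal element of $\mathbf R(\gamma z)$ on $V(-\boldsymbol\varepsilon)\otimes V(\boldsymbol\varepsilon)$ at the same occupation numbers. It is

$$G_v^{-1}\,\varrho^*(\gamma z)\,\varphi(\gamma\kappa^{-2n}q^{-l-m}z),$$

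where $\varrho^*$ is $\varrho$ with $C$ replaced by $C^{-1}$. By (3.4) and (3.7), the two numbers are mutually inverse.

In the case $(s,t)$ we have $\gamma\kappa^{-2n}=-\kappa^{s+t-2}$, and (2.6) gives $\varphi(z)\varphi(-\kappa^{s+t-2}z)=1/(1-z^2)$. In the trace case $C/C'=q^{l+m}$ on $v$, and the values of $(C,C')$ so obtained are Zariski dense. Therefore

$$\varrho(z)\varrho^*(\gamma z)=\begin{cases}1-z^2&\text{in the case }(s,t),\\ (1-zC/C')(1-zC'/C)&\text{in the trace case}.\end{cases}\tag{3.8}$$

Since $|\gamma|<1$, this equation determines each coefficient of $\log\varrho$. The products in the theorem satisfy it. This proves Theorem 3.1. ∎

For Corollary 3.2, rationality is Proposition 2.5, so it remains to count the intermediate states in (1.1). At each site they are labeled by one integer. Increasing it by one changes the three intermediate weights by $(+1,-1,+1)$. The three occupation numbers can stay nonnegative along a half-line only if the three signs alternate. ∎

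### 3.5 Proof of Theorem 3.3

The main task is to prove that $S(z)$ is injective. We first prove that certain minors are nonzero for equal patterns, and then continue this statement in the weights.

Fix $z=x/y\notin\Xi$. Let $W''$ be a sector with the same pattern as $W$, and label the factors of $W''\otimes W\otimes W'$ by $0,1,2$. Put

$$T(u)=S_{02}(u/y)\,S_{01}(u/x),\qquad T'(u)=S_{01}(u/x)\,S_{02}(u/y).$$

Let $T_{\mathbf m,\mathbf m'}(u)$ and $T'_{\mathbf m,\mathbf m'}(u)$ be their entries for the transition $|\mathbf m'\rangle\to|\mathbf m\rangle$ in the space 0.

Each element of these matrices is a product of two elements of $S$. Since the spaces 0 and 1 have the same pattern, $S_{01}$ has finitely many nonzero elements in each row and column. So the columns of $T_{\mathbf m,\mathbf m'}$ and the rows of $T'_{\mathbf m,\mathbf m'}$ are finite.

**Lemma 3.5.** The operator $T_{\mathbf m,\mathbf m'}(u)$ preserves every submodule of $W_x\otimes W'_y$. Every $Z$ as in Theorem 3.3(ii) satisfies $T'_{\mathbf m,\mathbf m'}(u)Z=ZT_{\mathbf m,\mathbf m'}(u)$.

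*Proof.* The $k_j$ separate the weights of $W\otimes W'$. So both $Z$ and the submodules respect the weight decomposition.

By Theorem 3.1 and (3.6), $T$ and $T'$ are the actions of $(1\otimes\Delta)\mathbf R$ and $(1\otimes\Delta^{\rm op})\mathbf R$, up to a common scalar series. Hence each Taylor coefficient of $T_{\mathbf m,\mathbf m'}(u)$ is $\Delta(g)$ for some $g\in U_q$, followed by an operator that is scalar on each weight space. For $T'$ the same holds with $\Delta^{\rm op}(g)$ in place of $\Delta(g)$.

Both claims thus hold for the Taylor coefficients. By the finiteness just noted, they extend meromorphically in $u$. ∎

**Lemma 3.6.** Let $E$ be a weight space of $V(\boldsymbol\varepsilon)\otimes V(\boldsymbol\varepsilon)$. Let $E_{\le d}$ be the span of its basis vectors $|\mathbf i\rangle\otimes|\mathbf j\rangle$ with $|\mathbf i|\le d$. For $z\notin\Xi$, the principal minor of $S(z)$ on $E_{\le d}$ is nonzero.

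*Proof.* The space $E$ is finite dimensional. By (3.4) and (3.7), the elements of $S(z)^{-1}$ are constant multiples of elements of $\varrho(z)\varrho^*(\gamma z)S(\gamma z)$ on $V(-\boldsymbol\varepsilon)\otimes V(\boldsymbol\varepsilon)$. By (3.8) and Proposition 2.5, these are regular off $\Xi$. So $S(z)$ is invertible on $E$.

Let $W''$ contain the vacuum, and put $A=T_{\mathbf 0,\mathbf 0}(u)$ and $A'=T'_{\mathbf 0,\mathbf 0}(u)$. The operator $A$ moves quanta from the space 1 to the space 2, and $A'$ moves them the other way. So $A$ preserves each $E_{\le d}$, while $A'$ preserves each complementary span $E_{>d}$.

Let $d_0$ be the value of $|\mathbf i|+|\mathbf j|$ on $E$. By (2.8) and (2.9), the diagonal blocks of $A$ and $A'$ at $|\mathbf i|=d$ are the same scalar

$$\alpha_d(u)=G_E\,\varphi(q^du/x)\,\varphi(q^{d_0-d}u/y),$$

where $G_E\neq0$ does not depend on $d$. The last factor is finite and nonzero on $x\Xi$, because $z\notin\Xi$. So $\alpha_d$ has a pole at $u=xq^{-d}$, where every $\alpha_{d'}$ with $d'>d$ is regular. We may therefore choose $u$ so that the numbers $\alpha_d(u)$ are finite and distinct.

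Lemma 3.5 gives $A'S(z)=S(z)A$. Thus $A'$ preserves $S(z)E_{\le d}$, and it has no eigenvalue there in common with its eigenvalues on $E_{>d}$. Hence $S(z)E_{\le d}\cap E_{>d}=0$. Together with invertibility, this proves the lemma. ∎

**Lemma 3.7.** Let $D(w,\zeta)$ be a Laurent polynomial with $D(w,1)\not\equiv0$. Suppose that, for all large integers $k$, every root $w\in\mathbb C^\times$ of $D(w,q^k)$ lies in $\Xi$. Then the same is true for $k=0$.

*Proof.* Write $D=\sum_jD_j(\zeta)w^j$. Let $\delta>0$ be divisible by all nonzero differences of the exponents $j$ that occur. Suppose $D(w_0,1)=0$, and let $D'(w,v)$ be an irreducible factor of $D(w,v^\delta)$ that vanishes at $(w_0,1)$.

Since $D(w,1)\not\equiv0$, the factor $D'$ contains at least two powers of $w$. So for large $k$ there is $w_k\in\mathbb C^\times$ with $D'(w_k,q^k)=0$. By hypothesis, $w_k\in\Xi$.

In the vanishing sum $\sum_jD_j(q^{\delta k})w_k^j$, the ratio of the two largest terms is bounded above and below. Also, $|D_j(q^{\delta k})|$ is asymptotic to a constant times $|q|^{\delta ko_j}$, where $o_j$ is the order of $D_j$ at 0. By the choice of $\delta$, there is an integer $m$ such that $w_kq^{-mk}$ stays in a compact subset of $\mathbb C^\times$ along a subsequence.

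These numbers lie in the discrete group $\Xi$. So infinitely many of them equal a single $\xi\in\Xi$. Then $D'(\xi v^m,v)$ has infinitely many zeros and vanishes identically. Hence $D'$ is a unit times $w-\xi v^m$, and $w_0=\xi$. ∎

**Proposition 3.8.** For $z\notin\Xi$, the matrix $S(z)$ annihilates no nonzero vector of $V(\boldsymbol\varepsilon)\otimes V(\boldsymbol\varepsilon')$.

*Proof.* Each weight space is a subquotient of the span of the $\psi_{\mathbf i}$ in (2.8), for some $\lambda_r\in\varepsilon'_r\theta+\mathbb Z$. Then $\Lambda\in\Xi$. Fix $d$, and let $S_d$ be the finite submatrix of (2.8) with $|\mathbf a|,|\mathbf i|\le d$.

Divide the brackets in (2.8) by $\varphi(w)$, where $w=\Lambda z$. Take their determinant and clear its denominator, whose roots lie in $\Xi\cup\{0\}$ by (2.7). We obtain a polynomial $D$, independent of the $\lambda_r$, such that for $w\in\mathbb C^\times\setminus\Xi$,

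$$\det S_d\ne0\iff D(w;q^{2\lambda_1},\dots,q^{2\lambda_n})\ne0 .$$

By (2.5), $S(0)$ is triangular for the lexicographic order of the first weight, with diagonal $G$. So this specialization of $D$ does not vanish identically in $w$.

Now replace each $q^{2\lambda_r}$ by $q^{2\lambda_r+2\varepsilon_rk}$. Since $q^{4\theta}=q^2$, for large $k$ the new value equals $q^{2\lambda_r'}$, where $\lambda'_r=\varepsilon_r(\theta+J_r)$ for an integer $J_r\ge d$. For these weights, $S_d$ is, up to rescaling the basis, the submatrix in Lemma 3.6. So all nonzero roots of $D$ lie in $\Xi$ when $k$ is large. Lemma 3.7 gives the same conclusion at $k=0$. Hence $\det S_d\ne0$ for the original $\lambda_r$.

The submodules that exhibit $V(\boldsymbol\varepsilon')$ as a subquotient are spanned by basis vectors, and every $S_{\mathbf c}$ respects them. So $S_d$ is block triangular. One diagonal block is the truncation of $S(z)$ to $|\mathbf a|,|\mathbf i|\le d$ on our weight space, and this block is therefore invertible. Every vector of the weight space lies in such a truncation. ∎

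We can now prove Theorem 3.3. Let $p_{\mathbf m}$ extract the coefficient of $|\mathbf m\rangle$ in the factor $W$. Take $W''=W$, divide $T$ and $T'$ by $q^{n\theta^2}\varphi(u/x)$, and let $u\to x$. By Proposition 2.5 they tend to $S_{02}(z)P_{01}$ and $P_{01}S_{02}(z)$. Their entries act by

$$T_{\mathbf m,\mathbf m'}\,v=|\mathbf m'\rangle\otimes p_{\mathbf m}S(z)v,\qquad T'_{\mathbf m,\mathbf m'}\,v=S(z)\big(|\mathbf m'\rangle\otimes p_{\mathbf m}v\big).\tag{3.9}$$

(i) Let $v\ne0$ be a weight vector in a submodule $M_0$. By Proposition 3.8, $w=p_{\mathbf m}S(z)v$ is nonzero for some $\mathbf m$. Lemma 3.5 and (3.9) give $W\otimes w\subset M_0$.

The form of the coproduct shows that $\{w\in W':W\otimes w\subset M_0\}$ is a submodule of $W'$. It is nonzero, so it equals $W'$. Hence $M_0=W\otimes W'$.

(ii) Take any nonzero weight vector $v$, and choose $\mathbf m$ and $w$ as in (i). The weight spaces of $W'$ are one dimensional, so $p_{\mathbf m}Zv=cw$ for some $c\in\mathbb C$. Lemma 3.5 and (3.9) give

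$$Z(|\mathbf m'\rangle\otimes w)=c\,S(z)(|\mathbf m'\rangle\otimes w).$$

The kernel of $Z-cS(z)$ is thus a nonzero submodule. By (i), $Z=cS(z)$. ∎

### 3.6 Proof of Theorem 3.4

Put $V=V(+,\dots,+)$. Let $Z=q^{-n\theta^2}S(w)$ on $V_{\gamma y}\otimes V_x$, where $w=\gamma y/x$. Let $Z^{\dagger_1}$ be its adjoint in the first factor. Let ${}^*V$ be $F^{\otimes n}$ with the action $g\mapsto\pi_{\gamma y}(\tau^{-1}g)^\dagger$.

Take the adjoint of (3.5) in the first factor. For $g=k_j$, it says that $Z^{\dagger_1}$ commutes with $\pi_{\gamma y}(k_j)^{-1}\otimes \pi_x(k_j)$. For $g=e_j$, multiply it by $k_j^{-1}\otimes1$ on the right. For $g=f_j$, multiply it by $k_j\otimes1$ on the left. The results are

$$\Delta(g)Z^{\dagger_1}=Z^{\dagger_1}\Delta^{\rm op}(g)\qquad\text{on }{}^*V\otimes V_x .$$

So $Z'=PZ^{\dagger_1}P$ satisfies (3.5) on $V_x\otimes{}^*V$.

By Proposition 2.3 and Lemma 2.1, the element of $Z'$ for $|\mathbf i,\mathbf j\rangle\to|\mathbf a,\mathbf b\rangle$ is the corresponding sum for $S^{s,t}(\mathbf 2|w)$, with an extra factor

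$$\kappa^{|\mathbf j|-|\mathbf i|}\prod_{r=1}^n(-q)^{i_r-c_{r-1}}$$

in each term. The conservation law $b_r+c_{r-1}=j_r+c_r$ gives

$$\sum_{r=1}^nc_{r-1}=nc_0+\sum_{r=1}^n(n-r)(b_r-j_r).$$

Therefore, with $\Gamma=\prod_r\kappa^{2(n-r)\mathbf h_r}$,

$$Z'=(1\otimes\Gamma^{-1})\,S^{s,t}(\mathbf 2\,|\,\kappa^{-2n}w)\,(\kappa^N\otimes\Gamma\kappa^N).$$

Put $\Gamma'=\Gamma\kappa^{(t+1)N}$. Conjugation by $\Gamma'$ multiplies $\omega\pi(e_j)$ by the following factors, and $\omega\pi(f_j)$ by their inverses:

$$\kappa^{-s(2n+t-1)}\quad(j=0),\qquad\kappa^2\quad(0<j<n),\qquad\kappa^{t(t+1)}\quad(j=n).$$

For $j>0$ these cancel the factors $\sigma_j^-$ in (3.3). For $j=0$ they combine with $\sigma_0^-$ to replace $\gamma y$ by $y$. So $\Gamma'$ is an isomorphism from ${}^*V$ to $V(-,\dots,-)_y$.

Since $\kappa^{-2n}w=-\kappa^{s+t-2}y/x$, the matrix $(1\otimes\Gamma')Z'(1\otimes\Gamma'^{-1})$ is the one in the theorem. The last assertion follows from Theorem 3.3(ii). ∎
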